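\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}

\title{A short proof of polynomial time vertex enumeration\\ for polytopes of bounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0em
\parskip 0.5em
\maketitle

\begin{abstract}
\noindent Total polynomial time algorithms for listing the vertices of a polytope are known only for special classes. Reimers and Stougie gave one for polytopes $P=\{x : Ax=b,\ x\ge 0\}$ for which the column matroid of $A$ has branch-width at most a constant $k$. We give a short proof of their theorem, with the same running time. It rests on one observation: every partial solution kept by their algorithm is the restriction of a face of $P$ of dimension less than $k$. This makes their theory of $k$-modules unnecessary. It also yields a sharper bound in terms of the vertex degrees, which is valid for unbounded polyhedra as well.
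\end{abstract}

\section{Introduction}

Can the vertices of a polytope given by linear constraints be listed in \emph{total polynomial time}, that is, in time polynomial in the combined size of input and output? To our knowledge this question is still open; see Kaibel and Pfetsch~\cite{KP} for background. The answer is yes for non-degenerate polytopes, by Dyer~\cite{Dyer} and Avis and Fukuda~\cite{AF}, and for $0/1$-polytopes, by Bussieck and L\"ubbecke~\cite{BL}. For unbounded polyhedra it is no, unless $\mathbf{P}=\mathbf{NP}$, by Khachiyan et al.~\cite{Kh}.

Motivated by metabolic networks, Reimers and Stougie~\cite{RS} found another tractable class. It is defined by \emph{branch-width}, a parameter of Robertson and Seymour~\cite{RoS} that Cunningham and Geelen~\cite{CG} had applied to integer programs. Consider a polytope $P=\{x\in\R^n : Ax=b,\ x\ge0\}$ with vertex set $\V$, together with a branch decomposition of width $k$ of the columns of $A$. The main theorem of~\cite{RS} says that a recursion along the decomposition lists $\V$ in time $O(n|\V|^{2k}t)$, where $t$ is the cost of one linear program and one rank computation.

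For each set $K$ of columns in the decomposition, the recursion lists the linearly independent sets of the form $\supp(x)\cap K$ with $x\in P$. Its correctness is easy, and the work lies in showing that the lists are short. To this end Reimers and Stougie introduce $k$-modules and relate them to matroid separations. They attach an auxiliary polyhedron to each module and bound the dimension of certain of its faces. They then project the vertices of $P$ into these faces, cover each list entry by a few projected supports, and count the possible covers. We know of no other proof.

Instead of projecting the vertices, we lift the list entries. Keep $x$ fixed on $K$ and replace it by a basic solution outside $K$. Its support is now independent on both sides of the separation, so a rank count places it in a face of $P$ of dimension less than $k$. A polytope has at most $|\V|^k$ such faces, and this is the whole analysis.

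The algorithm, the notion of injective face and the two routine propositions in Section~\ref{sec:enum} are due to Reimers and Stougie~\cite{RS}; we prove everything that we use from their paper. Testing partial faces by linear programming appears earlier in Fukuda et al.~\cite{FLM}. Our contribution is Lemma~\ref{lem:lift} and its consequences. The lemma is in the spirit of the theorem of Dubins~\cite{Dubins} that an extreme point of a section of a compact convex set by $d$ hyperplanes is a convex combination of at most $d+1$ extreme points of the set. The bound on the number of low-dimensional faces is well known, see e.g.~\cite{KP}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:faces} bounds the length of the lists. In Section~\ref{sec:enum} we recall the algorithm and deduce the theorem. Section~\ref{sec:concl} discusses what remains open. Appendix~\ref{app}, which is not needed for the theorem, lowers the exponent to $2k-1$.

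\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a rational matrix with columns indexed by a set $\N$, $b$ is a rational vector, and
\begin{equation}\label{eq:P}
P=\{x\in\R^{\N} : Ax=b,\ x\ge 0\}
\end{equation}
is non-empty, with vertex set $\V$. We assume that $P$ is bounded only where we say so. Faces are non-empty, and $P$ is one of them.

For $K\subseteq\N$ we put $\bar K=\N\setminus K$, and we write $x_K$ and $A_K$ for the coordinates and columns indexed by $K$. The column space of $A_K$ is $\langle A_K\rangle$, and its dimension is $\rank(K)$. The set $K$ is \emph{independent} if $\rank(K)=|K|$. The \emph{support} $\supp(x)$ is the set of indices of the non-zero coordinates of $x$. The support $\supp(Q)$ of a face $Q$ is the union of the supports of its points.

We need two textbook facts, see e.g.\ Schrijver~\cite{Sch}.
\begin{itemize}
\item[(F1)] Every non-empty polyhedron of the form~\eqref{eq:P} has a vertex, and its vertices are exactly its points with independent support (the basic feasible solutions).
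\item[(F2)] Every face $Q$ of $P$ satisfies $Q=P\cap\aff(Q)$, where $\aff$ denotes the affine hull. If $P$ is bounded, then $Q$ is the convex hull of $Q\cap\V$.
\end{itemize}

\begin{observation}\label{obs:face}
If $S$ is the support of a point of $P$, then $P$ has a face $Q$ with $\supp(Q)=S$ and $\dim Q\le |S|-\rank(S)$.
\end{observation}
\begin{proof}
Take $Q=\{x\in P : x_{\bar S}=0\}$. Its points satisfy $A_Sx_S=b$, a system whose solution space has dimension $|S|-\rank(S)$.
\end{proof}

The \emph{connectivity} of a set $K\subseteq\N$ is
\[
\lambda(K)=\rank(K)+\rank(\bar K)-\rank(\N)=\dim\bigl(\langle A_K\rangle\cap\langle A_{\bar K}\rangle\bigr).
\]
The second equality is the dimension formula for a sum of two subspaces.

\begin{definition}[branch decomposition]
A \emph{branch decomposition} is a tree whose leaves are the elements of $\N$ and whose other nodes have degree $3$. Removing an edge splits the leaves into two sets $K$ and $\bar K$. The \emph{width} of the decomposition is the largest value of $\lambda(K)+1$ over all edges. The \emph{branch-width} is the smallest width of a branch decomposition.
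\end{definition}

The literature defines width both with and without the summand $1$. Section~2 of~\cite{RS} omits it, but the main theorem there is proved with it: width $k$ is taken to mean $\lambda\le k-1$. We follow the convention of that proof. In terms of the largest connectivity $\ell$ in the decomposition, their proof and ours both give the exponent $2\ell+2$.

\section{Injective Faces}\label{sec:faces}

The partial solutions kept by the algorithm are the following sets, named as in~\cite{RS}.

\begin{definition}[injective $K$-face]
Let $K\subseteq\N$. An \emph{injective $K$-face} is an independent set $F$ such that $F=\supp(x)\cap K$ for some $x\in P$.
\end{definition}

Such a set need not come from a vertex. For instance, let $P$ be given by $x_1=x_3$, $x_2+x_3=1$, $x\ge0$, and let $K=\{1,2\}$, so that $\lambda(K)=1$. Then $K$ itself is an injective $K$-face. It comes from neither of the vertices $(0,1,0)$ and $(1,0,1)$, but from the edge between them. The next lemma shows that a face of dimension at most $\lambda(K)$ always suffices.

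\begin{lemma}\label{lem:lift}
For every $K\subseteq\N$ and every injective $K$-face $F$ there is a face $Q$ of $P$ with $\supp(Q)\cap K=F$ and $\dim Q\le\lambda(K)$.
\end{lemma}
\begin{proof}
Choose $x\in P$ with $\supp(x)\cap K=F$. The system
\[
A_{\bar K}\,y=b-A_Kx_K,\qquad y\ge0
\]
is solved by $x_{\bar K}$. By (F1) it also has a solution $y$ whose support $G\subseteq\bar K$ is independent. The point $(x_K,y)$ lies in $P$ and has support $F\cup G$. Observation~\ref{obs:face} gives a face $Q$ with this support, so $\supp(Q)\cap K=F$. Since $F$ and $G$ are both independent,
\begin{align*}
\dim Q&\le |F|+|G|-\rank(F\cup G)\\
&=\dim\bigl(\langle A_F\rangle\cap\langle A_G\rangle\bigr)
\le\dim\bigl(\langle A_K\rangle\cap\langle A_{\bar K}\rangle\bigr)=\lambda(K).\qedhere
\end{align*}
\end{proof}

Let $f_{<k}$ denote the number of faces of $P$ of dimension less than $k$.

\begin{corollary}\label{cor:count}
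If $\lambda(K)<k$, then there are at most $f_{<k}$ injective $K$-faces. If $P$ is bounded, then $f_{<k}\le|\V|^k$.
\end{corollary}
\begin{proof}
In Lemma~\ref{lem:lift} the face $Q$ determines $F$, which proves the first claim. If $P$ is bounded, then by (F2) each face of dimension less than $k$ equals $P\cap\aff\{v^1,\dots,v^k\}$ for some $v^1,\dots,v^k\in\V$, with repetitions allowed.
\end{proof}

\section{Vertex Enumeration}\label{sec:enum}

Suppose that a branch decomposition of width $k$ is given. Placing a root in the middle of one of its edges produces a rooted binary tree with $|\N|$ leaves and $|\N|-1$ inner nodes. We identify each node with the set of leaves below it and call the family of these sets $\B$. The root is $\N$, each inner node is the disjoint union of its two children, and $\lambda(K)<k$ for all $K\in\B$. Algorithm~\ref{alg} is Algorithm~1 of~\cite{RS}, written compactly.

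\begin{algorithm}[ht]
\begin{algorithmic}
\Function{Faces}{$H$}
\If{$|H|=1$}
  \State $\mathcal{C}:=\{\emptyset,H\}$
\Else
  \State $\mathcal{F}^K:=\textsc{Faces}(K)$ and $\mathcal{F}^L:=\textsc{Faces}(L)$, where $K,L$ are the children of $H$
  \State $\mathcal{C}:=\{F\cup F' : F\in\mathcal{F}^K,\ F'\in\mathcal{F}^L\}$
\EndIf
\State \Return the candidates in $\mathcal{C}$ that are injective $H$-faces
\EndFunction
\end{algorithmic}
\caption{The recursion of Reimers and Stougie, for $H\in\B$.}
\label{alg}
\end{algorithm}

\begin{proposition}\label{prop:correct}
For each $H\in\B$, Algorithm~\ref{alg} returns exactly the injective $H$-faces. For $H=\N$ these are the supports of the vertices of $P$.
\end{proposition}
\begin{proof}
We show by induction that every injective $H$-face $F=\supp(x)\cap H$ is a candidate. At a leaf this is clear. If $H$ has children $K$ and $L$, then $F\cap K=\supp(x)\cap K$ is independent, being a subset of $F$. Hence $F\cap K\in\mathcal{F}^K$, and likewise $F\cap L\in\mathcal{F}^L$, so $F\in\mathcal{C}$. The second statement is (F1).
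\end{proof}

\begin{proposition}\label{prop:test}
Whether a set $F\subseteq H$ is an injective $H$-face can be decided in time polynomial in the input size.
\end{proposition}
\begin{proof}
Gaussian elimination decides whether $F$ is independent. A point $x\in P$ with $\supp(x)\cap H=F$ exists if and only if the linear program
\[
\max\{z : x\in P,\ x_{H\setminus F}=0,\ z\le1,\ z\le x_j\text{ for all }j\in F\}
\]
is feasible and has a positive optimum.
\end{proof}

When $H=\N$ and the test succeeds, the linear program also returns the vertex itself, which is the only point of $P$ with support $F$. Let $t$ be the time needed to form and test one candidate. We can now prove the theorem.

\begin{theorem}[Reimers and Stougie~\cite{RS}]\label{thm:main}
Let $P$ be bounded and let a branch decomposition of width $k$ be given. Then Algorithm~\ref{alg}, called on $\N$, lists the vertices of $P$ in time $O(|\N|\,|\V|^{2k}\,t)$. For constant $k$ this is total polynomial time.
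\end{theorem}
\begin{proof}
The output is correct by Proposition~\ref{prop:correct}. Each leaf has two candidates, and by Corollary~\ref{cor:count} each inner node has at most $f_{<k}^2$. So the total number of candidates is at most
\begin{equation}\label{eq:tests}
2|\N|+(|\N|-1)\,f_{<k}^2 .
\end{equation}
Finally, $f_{<k}\le|\V|^k$ by Corollary~\ref{cor:count}, and $t$ is polynomial by Proposition~\ref{prop:test}.
\end{proof}

Boundedness played no part in~\eqref{eq:tests}, and any better estimate of $f_{<k}$ improves the running time. Let $\Delta$ be the largest number of edges, bounded or not, at a vertex of $P$. For a polytope $\Delta+1\le|\V|$, so the following refines Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:degree}
Whether or not $P$ is bounded, Algorithm~\ref{alg} lists its vertices after testing $O\bigl(|\N|\,|\V|^2(\Delta+1)^{2k-2}\bigr)$ candidates.
\end{corollary}
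\begin{proof}
Every face $Q$ contains a vertex $v$, and the directions of the edges of $Q$ at $v$ span $\aff(Q)-v$. By (F2), a face of dimension less than $k$ is therefore determined by a vertex and at most $k-1$ edges at that vertex. Hence $f_{<k}\le|\V|(\Delta+1)^{k-1}$, and we substitute this in~\eqref{eq:tests}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The algorithm of Reimers and Stougie is efficient because each of its lists is no longer than the list of faces of $P$ of dimension less than $k$. The decomposition need not be part of the input: for constant $k$, Oum and Seymour~\cite{OS} find one of width at most $k$, if it exists, in polynomial time from a rank oracle. Korhonen and Oum~\cite{KO} recently did so in time $2^{O(k^2)}$ times a polynomial whose degree does not depend on $k$.

Two questions raised in~\cite{RS} are not settled here. The first is whether the exponent of $|\V|$ can be made independent of $k$. Corollary~\ref{cor:degree} only moves this dependence from $|\V|$ to $\Delta$. The second is whether the vertices of an unbounded polyhedron of bounded branch-width can be listed in total polynomial time. The corollary applies to such polyhedra, but $\Delta$ then counts unbounded edges and may be far larger than $|\V|$.

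\appendix
\section{Lowering the exponent}\label{app}

Since Corollary~\ref{cor:degree} allows unbounded polyhedra, we may run Algorithm~\ref{alg} on the cone of feasible directions at a vertex. Combined with the usual search of the graph of $P$, this saves a factor $|\V|$.

\begin{theorem}
Let $P$ be bounded and let a branch decomposition of width $k$ be given. Then the vertices of $P$ can be listed in time $O\bigl(|\N|\,|\V|(\Delta+1)^{2k-2}\,t'\bigr)$, and hence in time $O(|\N|\,|\V|^{2k-1}\,t')$, where $t'$ is polynomial in the input size.
\end{theorem}
\begin{proof}
The graph of $P$ is connected, and linear programming provides a first vertex. A ratio test turns an edge direction into a neighbour, and a search tree on the supports recognizes vertices already visited. So it suffices to find the edge directions at a given vertex $v$ in time $O\bigl(|\N|(\Delta+1)^{2k-2}\,t'\bigr)$.

Let $S=\supp(v)$. We may assume $S\ne\N$, as otherwise $P=\{v\}$. Compute a matrix $B$ with kernel $\langle A_S\rangle$, and put
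\[
A'=BA_{\bar S},\qquad C=\{z\in\R^{\bar S} : A'z=0,\ z\ge0\}.
\]
The feasible directions at $v$ form the cone $\{z\in\R^{\N} : Az=0,\ z_{\bar S}\ge0\}$. Because $S$ is independent, dropping the coordinates in $S$ maps this cone bijectively onto $C$. Thus $C$ has one vertex and at most $\Delta$ extreme rays, which correspond to the edges at $v$.

Restrict the rooted tree to the leaves in $\bar S$, suppressing nodes with one child. Its nodes are now sets $K\setminus S$ with $K\in\B$. A set $X\subseteq\bar S$ has rank $\rank(X\cup S)-|S|$ in $A'$, so the connectivity of $K\setminus S$ in $A'$ is
\[
\rank(K\cup S)+\rank(\bar K\cup S)-\rank(\N)-|S|\ \le\ \lambda(K)+|S\setminus K|+|S\cap K|-|S|\ =\ \lambda(K).
\]
By Corollary~\ref{cor:degree}, Algorithm~\ref{alg} applied to $C$ forms $O\bigl(|\N|(\Delta+1)^{2k-2}\bigr)$ candidates.

A non-empty set $Z$ is the support of an extreme ray of $C$ if and only if the kernel of $A'_Z$ is spanned by one strictly positive vector. We test every candidate for this property by Gaussian elimination. It remains to see that every such $Z$ is a candidate. Let $H$ be the smallest node containing $Z$. If $H$ is a leaf, then $Z=H$ is a candidate. Otherwise $Z$ meets both children $K$ and $L$ of $H$. Then $Z\cap K$ and $Z\cap L$ are proper subsets of $Z$, hence independent. They are therefore an injective $K$-face and an injective $L$-face of $C$, and their union $Z$ is a candidate at $H$.
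\end{proof}

\end{document}
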